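\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\newcommand{\sg}{Sierpi\'nski gasket}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bS}{{\bf S}}

\title{A short proof of the scaling limit of loop-erased random walk\\
on the \sg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hattori and Mizuno showed that the loop-erased random walk on the pre-\sg\
converges, after rescaling, to a self-avoiding curve of Hausdorff dimension
$\log_2\{(20+\sqrt{205})/15\}$. We give a short, self-contained proof of their
theorem. The branching law of the walk is read off from the minors of one
$4\times4$ matrix. One second moment bound then shows that the limit never
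pauses and, by the Cauchy--Schwarz inequality, gives the lower bound on the
dimension. No generating functions, tail estimates, or results from the
theories of branching processes and random fractals are needed.
\end{abstract}

\section{Introduction}

Removing the loops from a simple random walk leaves a random self-avoiding
path, the loop-erased random walk of Lawler \cite{L}. One asks how many steps
this path needs to cover a large distance, whether it has a scaling limit, and
what the limit looks like. On the \sg\ the answers are known, and they are
governed by the numbers
\[
\lambda=\frac{20+\sqrt{205}}{15}=2.2878\ldots,\qquad
d=\frac{\log\lambda}{\log2}=1.1939\ldots .
\]

The exponent $d$ was found by D.~Dhar and A.~Dhar \cite{DD}. Hattori and Mizuno
\cite{HM} erased the loops in decreasing order of scale and proved the
following. The number of steps across a gasket of side $2^N$, divided by
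$\lambda^N$, has a limit law with a positive density. The rescaled walks,
naturally coupled, converge uniformly almost surely. The limit is almost surely
self-avoiding, and its path has Hausdorff dimension $d$. These are Theorems 5, 9
and 10 of \cite{HM}; throughout we refer to the arXiv version. Shinoda, Teufl
and Wagner \cite{STW} independently obtained the scaling limit and its
properties for chronological erasure, by way of uniform spanning trees. The
erasing procedure of \cite{HM} was streamlined and extended in \cite{HOO,H16}.
Cao \cite{C} constructed simple limit paths on general resistance spaces,
without treating the time parametrization or the growth exponent.

The argument of \cite{HM} rests on several outside ingredients. It starts from
seventeen probabilities, stated as the outcome of a direct calculation, and
derives recursions for generating functions. It then applies limit theorems for
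multi-type branching processes \cite{AN}. For self-avoidance it appeals to an
analysis of Laplace transforms as in \cite{HHK}, and for the dimension to
multi-type random fractals as in \cite{H96}. The route of \cite{STW} first
develops a Galton--Watson description of spanning forests on the whole gasket.

Here we prove all three theorems from the definition of the model, with the
following simplifications.
\begin{itemize}
\item Each possible path through a triangle has one determinant, an affine
function of a parameter $t$. Its slope gives one of the two branching laws, and
its value at $t=4/5$ gives the other (Lemma~\ref{l:det}).
\item The only estimate needed for the limit curve is that the squared
traversal times of the triangles of level $n$ have expected sum
$O(\lambda^{-n})$. It rules out pauses, and it gives the lower bound on the
dimension in one application of the Cauchy--Schwarz inequality.
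\item A double point would be a corner that stays in the refinements of one
triangle forever. Each refinement discards that corner with probability at
least $1/9$.
\end{itemize}
The density of the limit law comes from the fact that a triangle has two or
three children, while $2<\lambda<3$.

We keep two ideas of \cite{HM}: the two-type branching structure, and the
deduction of uniform convergence from the convergence of exit times. The
decomposition into crossings is as in \cite{HOO,H16}. Our other tools are
classical, and we prove what we use. They are the determinant formula for loop
erasure \cite[Chapter 9]{LL}, the $L^2$ and Fourier methods for branching
processes \cite{Ha48,Ha63}, and Frostman's energy method in its form for trees
\cite{Ly}. For positivity of the density in the single-type case, see
\cite{Du}.

Section~\ref{s:paths} defines the model and finds its branching law.
Section~\ref{s:limit} contains the proofs of the three theorems.

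\section{Paths and loop erasure on the pre-\sg s}\label{s:paths}

\subsection{The graphs.}

Put $O=(0,0)$, $a=(\frac12,\frac{\sqrt3}2)$, $b=(1,0)$, and let $\Delta_*$ be
the closed filled triangle $Oab$. Define families of triangles by
$\mathcal U_0=\{\Delta_*\}$ and
$\mathcal U_{k+1}=\mathcal U_k\cup(\mathcal U_k+2^ka)\cup(\mathcal U_k+2^kb)$.
The members of $\bigcup_k\mathcal U_k$ and their mirror images in the $y$-axis
are the $0$-triangles. An {\bf $n$-triangle} is a $0$-triangle scaled by
$2^{-n}$. The corners and sides of the $n$-triangles form a graph $F^n$, the
{\bf pre-\sg} of mesh $2^{-n}$, with vertex set $G^n\subset G^{n+1}$. The \sg\
in $\Delta_*$ consists of the points which, for every $n$, lie in an
$n$-triangle contained in $\Delta_*$.

Each $n$-triangle contains three $(n+1)$-triangles, one at each corner. Each
vertex of $F^n$ lies in exactly two $n$-triangles, and so has four neighbors.
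Two different $n$-triangles have at most one common point, which is a corner of
both.

\subsection{Crossings.}

We write $\ell(w)$ for the number of steps of a path $w$. Let $n\le N$. An
{\bf $n$-crossing} from $x\in G^n$ is a path on $F^N$ that starts at $x$ and
ends on its first arrival in $G^n\setminus\{x\}$. It stays in the two
$n$-triangles at $x$ and ends at a neighbor $y$ of $x$ in $F^n$. By symmetry,
simple random walk reaches each of the four neighbors first with equal
probability. Hence the sum of $4^{-\ell(w)}$ over the $n$-crossings $w$ from
$x$ to $y$ is $1/4$.

For a path $\gamma$ on $F^n$, let $W^N(\gamma)$ be the set of paths on $F^N$
obtained by replacing each step of $\gamma$ by an $n$-crossing with the same
endpoints. Such a path $w$ determines $\gamma$ and the crossings, and we write
$\gamma=Q^nw$. The formula
\[
P^N_\gamma[w]=4^{\ell(\gamma)-\ell(w)},\qquad w\in W^N(\gamma),
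\]
defines a probability measure under which the crossings are independent. If
$n<N$, then $W^N(\gamma)$ is the disjoint union of the sets $W^N(u)$,
$u\in W^{n+1}(\gamma)$, and
\begin{equation}\label{e:factor}
P^N_\gamma[w]=P^{n+1}_\gamma[u]\;P^N_u[w],\qquad w\in W^N(u).
\end{equation}

The walk whose loops we erase has law $P^N_{(O,a)}$. It is simple random walk
on $F^N$ from $O$, stopped on reaching $G^0\setminus\{O\}$ and conditioned to
stop at $a$. This is the walk of \cite{HM}, scaled by $2^{-N}$.

\subsection{Erasing larger loops first.}

Let $u$ be a path that visits its endpoint only once. Begin at its starting
point, and repeatedly follow the \emph{last} step that $u$ takes out of the
current vertex. The steps followed are called {\bf kept}. They form a
self-avoiding path $Lu$, the chronological loop erasure of $u$.

Let $\gamma$ be a self-avoiding path on $F^n$ from $O$ to $a$ in $\Delta_*$.
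Any $n$-triangle $\Delta$ contains at most two steps of $\gamma$, and they are
consecutive. The triangles that contain a step, listed in order, form the
{\bf skeleton} of $\gamma$. For $\Delta$ in the skeleton, let $\gamma_\Delta$ be
the part of $\gamma$ in $\Delta$. We say that $\Delta$ has {\bf Type 1} or
{\bf Type 2} according as $\gamma_\Delta$ has one or two steps. The endpoints
of $\gamma_\Delta$ are the {\bf entrance} and the {\bf exit} of $\Delta$, and
the remaining corner is its {\bf third corner}.

The procedure of \cite{HM} starts from $w^0\in W^N((O,a))$ and $Y^0=(O,a)$.
Suppose that $n<N$, that $\gamma=Y^n$ is a self-avoiding path as above, and
that $w^n\in W^N(\gamma)$. Cut $u=Q^{n+1}w^n$ into the pieces
$u_\Delta\in W^{n+1}(\gamma_\Delta)$, one for each $\Delta$ in the skeleton of
$\gamma$. Let $Y^{n+1}$ be the concatenation of the paths $Lu_\Delta$. Let
$w^{n+1}$ be the concatenation of those $(n+1)$-crossings of $w^n$ that
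correspond to kept steps. The final path $Y^N=w^N$ is the {\bf loop-erased
walk}. The intermediate path $Y^n$ is denoted by $\hat Q^nw^0$ in \cite{HM}.

Let us check that the procedure can be continued. The piece $u_\Delta$ visits
no vertex of $G^n$ outside $\gamma_\Delta$. So if it leaves $\Delta$ through a
corner, it must come back through the same corner, and the step leaving
$\Delta$ is not kept. Thus $Lu_\Delta$ stays in $\Delta$ and visits only
corners that lie on $\gamma_\Delta$. Since triangles meet only at corners,
$Y^{n+1}$ is self-avoiding.

Write $\sigma_n$ for the skeleton of $Y^n$. The {\bf children} of
$\Delta\in\sigma_n$ are the members of $\sigma_{n+1}$ contained in $\Delta$.
Then $\sigma_{n+1}$ arises from $\sigma_n$ by replacing each triangle by its
children. In particular, all later paths run through the triangles of
$\sigma_n$ in the same order.

\subsection{The law of the loop-erased walk.}

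Consider one triangle $\Delta$ of a skeleton. For the moment, call its
entrance, exit and third corner $O$, $a$ and $b$, and call the midpoints of its
sides $p,q,r$ as in Fig.~1. Define a matrix with rows and columns indexed by
$p,q,r,b$:
\[
\Lambda_t=\begin{pmatrix}4&-1&-1&0\\-1&4&-1&-1\\-1&-1&4&-1\\0&-1&-1&t\end{pmatrix},
\qquad \det\Lambda_t=50\Bigl(t-\frac45\Bigr).
\]
(The upper left $3\times3$ minor is $50$, and $\Lambda_{4/5}$ annihilates
$(1,2,2,5)^\top$.) For a self-avoiding path $\eta$ from $O$ to $a$ in Fig.~1,
let $D_\eta(t)$ be the principal minor of $\Lambda_t$ on the vertices that
$\eta$ does not visit. It is an affine function of $t$, and we write $D'_\eta$
for its slope. Let $s(\eta)=(s_1,s_2)$ count the triangles of each type in the
skeleton of $\eta$. There are ten paths, listed below.

\begin{center}
\begin{tikzpicture}[scale=1.7,baseline=(current bounding box.center)]
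\coordinate (O) at (0,0); \coordinate (q) at (1,0); \coordinate (b) at (2,0);
\coordinate (p) at (0.5,0.866); \coordinate (r) at (1.5,0.866);
\coordinate (a) at (1,1.732);
\draw (O)--(b)--(a)--cycle; \draw (p)--(q)--(r)--cycle;
\node[below left] at (O) {$O$}; \node[below] at (q) {$q$};
\node[below right] at (b) {$b$}; \node[left] at (p) {$p$};
\node[right] at (r) {$r$}; \node[above] at (a) {$a$};
\node at (1,-0.55) {\bf Fig. 1};
\end{tikzpicture}
\qquad
\begin{tabular}{l|c|c|c}
$\eta$ & not visited & $D_\eta(t)$ & $s(\eta)$\\ \hline
$Opa$ & $q,r,b$ & $15t-10$ & $(2,0)$\\
$Opra$; $Oqpa$ & $q,b$; $r,b$ & $4t-1$ & $(1,1)$\\
$Oqra$ & $p,b$ & $4t$ & $(3,0)$\\
$Oqpra$ & $b$ & $t$ & $(0,2)$\\
$Opqra$; $Oqrpa$ & $b$ & $t$ & $(2,1)$\\
$Oqbra$ & $p$ & $4$ & $(2,1)$\\
$Opqbra$; $Oqbrpa$ & none & $1$ & $(1,2)$
\end{tabular}
\end{center}
Summing over the ten paths gives
\begin{equation}\label{e:sums}
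\sum_\eta D_\eta(t)=30t-6,\qquad
\sum_\eta D_\eta(t)\,s(\eta)=(54t-12,\ 12t+6).
\end{equation}

\begin{lem}\label{l:det}
Let $u$ have law $P^{n+1}_{\gamma_\Delta}$. The probability that $Lu=\eta$ is
$D'_\eta/30$ if $\Delta$ has Type 1, and $D_\eta(4/5)/18$ if $\Delta$ has
Type 2.
\end{lem}

\begin{proof}
Delete from $u$ the part before its last visit to $O$, and all excursions from
$b$ outside $\Delta$. This does not change $Lu$. What remains is a path $v$
from $O$ to $a$ with interior vertices in $B=\{p,q,r,b\}$. For Type 1 it can be
any such path that avoids $b$, and for Type 2 any such path that visits $b$.

Let $\kappa<1/2$ be the probability that simple random walk from $b$ first
steps out of $\Delta$ and then returns to $b$ before meeting another vertex of
$G^n$. Put $\beta=4(1-\kappa)>2$; its exact value will not matter. Summing over
the deleted parts gives a constant factor for the initial part, and a factor
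$(1-\kappa)^{-1}$ for each visit to $b$. So the probability of $v$ is
proportional to its \emph{weight}, the product of $1/4$ for each visit to $p$,
$q$ or $r$ and $1/\beta$ for each visit to $b$.

For $A\subset B$, let $\Lambda^A$ be the restriction of $\Lambda_\beta$ to $A$.
It is strictly diagonally dominant. By the Neumann series and Cramer's rule,
the paths in $A$ from $x$ to $x$ have total weight
\[
(\Lambda^A)^{-1}(x,x)=\det\Lambda^{A\setminus\{x\}}/\det\Lambda^A .
\]
Let $\eta=(O,x_1,\dots,x_k,a)$ with all $x_j\in A$. The paths $v$ with interior
in $A$ and $Lv=\eta$ arise, each exactly once, by replacing every $x_j$ with a
path from $x_j$ to $x_j$ in $A\setminus\{x_1,\dots,x_{j-1}\}$. Their total
weight therefore telescopes to $\det\Lambda^{A\setminus\eta}/\det\Lambda^A$.

Taking $A=\{p,q,r\}$, we see that the paths with $Lv=\eta$ that avoid $b$ have
total weight $D'_\eta/50$. (This is also true if $\eta$ visits $b$, when both
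are zero.) Taking $A=B$ and subtracting, those that visit $b$ have total weight
\[
\frac{D_\eta(\beta)}{50(\beta-\frac45)}-\frac{D'_\eta}{50}
=\frac{D_\eta(\frac45)}{50(\beta-\frac45)} .
\]
The normalizing constants $30$ and $18$ come from \eqref{e:sums}.
\end{proof}

\begin{prp}\label{p:markov}
Let $w^0$ have law $P^N_{(O,a)}$, and let $n<N$. Given $Y^0,\dots,Y^n$, the
path $Y^{n+1}$ is obtained by choosing a path $\eta$ independently in each
triangle of $\sigma_n$, with the law that Lemma~\ref{l:det} assigns to its type.
\end{prp}

\begin{proof}
We show by induction that, given $Y^0,\dots,Y^n$, the path $w^n$ has law
$P^N_{Y^n}$. If this holds for $n$, then by \eqref{e:factor} the path
$u=Q^{n+1}w^n$ has conditional law $P^{n+1}_{Y^n}$. Its pieces $u_\Delta$ are
thus independent, and Lemma~\ref{l:det} gives the assertion about $Y^{n+1}$.
Given $u$ as well, $w^n$ has law $P^N_u$, so its $(n+1)$-crossings are
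independent. Which of them are kept depends only on $u$. Hence $w^{n+1}$ has
conditional law $P^N_{Y^{n+1}}$.
\end{proof}

The rule in Proposition~\ref{p:markov} does not involve $N$. We may therefore
apply it indefinitely, and from now on $(Y^n)_{n\ge0}$ is the resulting Markov
chain. For every $N$, its terms $Y^0,\dots,Y^N$ have the joint law of the stages
of the erasure on $F^N$. This is the property that defines the coupling in
\cite[Section 3.2]{HM}. We write $P_1,E_1$, or simply $P,E$, for this chain, and
$P_2,E_2$ for the chain with the same rule started from $Y^0=(O,b,a)$.

By the table and Lemma~\ref{l:det}, every triangle has two or three children,
and the straight path $Opa$ has probability $1/2$ for Type 1 and $1/9$ for
Type 2. Let $\bM$ be the matrix whose $j$-th row is the mean of $s(\eta)$ for
Type $j$. By \eqref{e:sums},\footnote{The entry $2/5$ is misprinted as $2/15$ in
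the arXiv version of \cite{HM}; compare \cite{H16}.}
\[
\bM=\begin{pmatrix}9/5&2/5\\26/15&13/15\end{pmatrix}.
\]
Its eigenvalues are $\lambda$ and $\lambda'=(20-\sqrt{205})/15=0.378\ldots$. So
the powers of $\bM/\lambda$ converge to
$\Pi=(\bM-\lambda'I)/(\lambda-\lambda')$, a matrix with positive entries.

\begin{thm}\label{t:length}
As $N\to\infty$, $\lambda^{-N}\ell(Y^N)$ converges almost surely and in $L^2$ to
a random variable $T$. The law of $T$ has a smooth density, which is strictly
positive on $(0,\infty)$.
\end{thm}

The convergence is proved in Section~\ref{s:times}, and the statement on the
density at the end of Section~\ref{s:limit}.

\section{The scaling limit}\label{s:limit}

\subsection{Traversal times.}\label{s:times}

Below, $C$ denotes constants that do not depend on $n$ or $N$. Let $|\sigma_n|$
be the number of triangles in $\sigma_n$, and let $\bS_n$ be the row vector
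counting those of each type. Since $E_j[\bS_n]=\bS_0\bM^n$, we have
\begin{equation}\label{e:count}
E_j|\sigma_n|\le C\lambda^n .
\end{equation}

\begin{prp}\label{p:times}
Under $P_1$ and under $P_2$, $\lambda^{-N}\ell(Y^N)$ converges almost surely and
in $L^2$ to a limit $T$, and $T>0$ almost surely.
\end{prp}

\begin{proof}
Put $\xi_0=\bS_0$ and $\xi_n=\lambda^{-n}(\bS_n-\bS_{n-1}\bM)$. Given the past,
$\bS_n-\bS_{n-1}\bM$ is a sum of $|\sigma_{n-1}|$ independent, bounded, centered
vectors. By \eqref{e:count}, $E_j|\xi_n|^2\le C\lambda^{-n}$, so
$R=\sum_n|\xi_n|$ belongs to $L^2$. Now
\[
\lambda^{-N}\bS_N=\sum_{n=0}^N\xi_n(\bM/\lambda)^{N-n},
\]
and the right side is bounded by $CR$. By dominated convergence it tends to
$(\sum_n\xi_n)\Pi$ almost surely and in $L^2$. As $\ell(Y^N)=\bS_N(1,2)^\top$,
the limit $T$ exists, and $E_j[T]=\bS_0\Pi\,(1,2)^\top>0$.

Hence $z=\max_jP_j[T=0]<1$. Given $Y^1$, the variable $\lambda T$ is a sum of
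two or three independent terms, each distributed as $T$ under $P_1$ or $P_2$.
So $z\le z^2$, and $z=0$.
\end{proof}

For $\Delta\in\sigma_n$, define the {\bf traversal time}
\[
\tau(\Delta)=\lim_{N\to\infty}\lambda^{-N}
\,\#\{\text{steps of $Y^N$ in $\Delta$}\}.
\]
Given $Y^0,\dots,Y^n$, the descendants of the triangles of $\sigma_n$ evolve as
independent scaled copies of the chain. So the $\tau(\Delta)$,
$\Delta\in\sigma_n$, are conditionally independent, and $\tau(\Delta)$ has the
law of $\lambda^{-n}T$ under $P_j$ if $\Delta$ has Type $j$. Almost surely all
traversal times exist and are positive, and each is the sum of those of the
children.

Divide $[0,T]$ into consecutive closed intervals $I(\Delta)$ of lengths
$\tau(\Delta)$, $\Delta\in\sigma_n$, in the order of the skeleton. Each
$I(\Delta)$ is the union of the intervals of the children of $\Delta$.

By \eqref{e:count} and $E_j[T^2]<\infty$, we have
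$E\sum_{\Delta\in\sigma_n}\tau(\Delta)^2\le C\lambda^{-n}$. Since $\lambda=2^d$,
summing over $n$ gives our main estimate: almost surely,
\begin{equation}\label{e:energy}
\mathcal E_s:=\sum_{n\ge0}\ \sum_{\Delta\in\sigma_n}
\frac{\tau(\Delta)^2}{(\diam\Delta)^s}<\infty
\qquad\text{for all } s<d .
\end{equation}
In particular, $\max_{\Delta\in\sigma_n}\tau(\Delta)\to0$ as $n\to\infty$.

\subsection{The limit process.}

Extend $Y^N$ to $[0,\infty)$ by linear interpolation, letting it rest at $a$
after its last step, and put
\[
X^N(t)=Y^N(\lambda^Nt).
\]

\begin{thm}\label{t:conv}
Almost surely, $X^N$ converges uniformly on $[0,\infty)$ to a continuous path
$X$ in the \sg. Moreover $X(t)=a$ for $t\ge T$, and
\begin{equation}\label{e:inside}
X(I(\Delta))\subset\Delta\qquad\text{for all $n$ and all }\Delta\in\sigma_n .
\end{equation}
\end{thm}

\begin{proof}
Fix $n$, and write $\sigma_n=(\Delta_1,\dots,\Delta_k)$ and
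$I(\Delta_i)=[t_{i-1},t_i]$. For $N\ge n$, the path $X^N$ traverses $\Delta_i$
during an interval $[t^N_{i-1},t^N_i]$, and then $t^N_i\to t_i$. After time
$t_k^N$ it stays at $a\in\Delta_k$.

For large $N$, every $|t^N_i-t_i|$ is less than $\min_m\tau(\Delta_m)$. Then
$X^N(t)\in\Delta_{i-1}\cup\Delta_i\cup\Delta_{i+1}$ for all
$t\in[t_{i-1},t_i]$, where triangles that do not exist are omitted. For $i=k$
this also holds for all $t>t_k$. These unions have diameter at most
$3\cdot2^{-n}$, so $(X^N)$ is uniformly Cauchy.

If $t_{i-1}<t<t_i$, then $X^N(t)\in\Delta_i$ for large $N$. If $t>T$, then
$X^N(t)=a$ for large $N$. The remaining assertions follow by continuity.
\end{proof}

\begin{thm}\label{t:path}
Almost surely, $X$ is injective on $[0,T]$, and $X([0,\infty))$ has Hausdorff
dimension $d=\log\lambda/\log2$.
\end{thm}

\begin{proof}
\emph{Self-avoidance.} Let $\Delta\in\sigma_n$ have third corner $v$. At most
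one child of $\Delta$ contains $v$. If there is one, then $v$ is its third
corner too, because it is entered and left at midpoints of sides of $\Delta$.
If $\Delta$ is refined by the straight path $Opa$, which has conditional
probability at least $1/9$, there is no such child. So the probability that $v$
lies in a descendant of $\Delta$ after $k$ generations is at most $(8/9)^k$.
There are only countably many triangles. Hence, almost surely, no triangle has
descendants in every generation that contain its third corner.

Suppose now that $X(t)=X(t')=v$ with $0\le t<t'\le T$. Choose nested sequences
$\Delta_n,\Delta'_n\in\sigma_n$ with $t\in I(\Delta_n)$ and
$t'\in I(\Delta'_n)$. Since $\max_{\Delta\in\sigma_n}\tau(\Delta)\to0$, there is
an $n$ for which $\Delta_n$ and $\Delta'_n$ are neither equal nor consecutive in
$\sigma_n$. Both contain $v$ by \eqref{e:inside}, so they are the two
$n$-triangles with corner $v$. At the entrance or exit of $\Delta_n$, however,
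the other $n$-triangle is either next to $\Delta_n$ in $\sigma_n$ or, at $O$ and
$a$, not contained in $\Delta_*$. Thus $v$ is the third corner of $\Delta_n$.
But $v\in\Delta_m$ for all $m\ge n$, which we have just excluded.

\emph{Upper bound.} By \eqref{e:inside}, the triangles of $\sigma_n$ cover the
path. If $s>d$, then $E\sum_n2^{-ns}|\sigma_n|<\infty$ by \eqref{e:count}. So
$2^{-ns}|\sigma_n|\to0$ almost surely, and the dimension is at most $s$.

\emph{Lower bound.} Let $0<s<d$, and cover the path by countably many sets $U_i$
with $0<\diam U_i\le1$. Choose $n_i$ with
$2^{-n_i-1}<\diam U_i\le2^{-n_i}$. By comparing areas, $U_i$ meets at most $c$
triangles of $\sigma_{n_i}$, where $c$ is an absolute constant. Let $\mathcal C$
be the set of all triangles obtained in this way, as $i$ varies. By
\eqref{e:inside}, the intervals $I(\Delta)$, $\Delta\in\mathcal C$, cover
$[0,T]$. The Cauchy--Schwarz inequality gives
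\[
T^2\le\Bigl(\sum_{\Delta\in\mathcal C}\tau(\Delta)\Bigr)^2
\le\mathcal E_s\sum_{\Delta\in\mathcal C}(\diam\Delta)^s
\le2^sc\,\mathcal E_s\sum_i(\diam U_i)^s .
\]
Since $T>0$ and $\mathcal E_s<\infty$, the path has positive $s$-dimensional
Hausdorff measure. Letting $s$ tend to $d$ through rational values in both
bounds completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:length}]
Given that $Y^1$ is the straight path, $\lambda T$ is a sum of two independent
copies of $T$ under $P_1$. As $\lambda\ne2$ and $T>0$, it follows that $T$ is
not constant under $P_1$, and then that it is not constant under $P_2$.

Let $\psi(\theta)=\max_j|E_j[e^{i\theta T}]|$. Both variances are positive and
finite, so $\psi(\theta)<1$ for small $\theta\neq0$. Choose $\delta>0$ and
$\rho<1$ with $\psi(\theta)\le\rho$ for $\delta\le|\theta|\le\lambda\delta$.
Every triangle has at least two children, so conditioning on $Y^1$ gives
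$\psi(\lambda\theta)\le\psi(\theta)^2$. Therefore $\psi(\theta)\le\rho^{2^n}$
for $\lambda^n\delta\le|\theta|\le\lambda^{n+1}\delta$. Thus $\psi$ decays
faster than any power, and $T$ has a bounded smooth density $f$ under $P$.

A triangle of Type 1 can have two or three children, all of Type 1, by the
paths $Opa$ and $Oqra$. So the state $\bS_n=(m,0)$ can be followed by $(k,0)$
for any $2m\le k\le3m$. By induction, $P[\bS_n=(k,0)]>0$ for every integer
$k\in[2^n,3^n]$. Given this event, $\lambda^nT$ is a sum of $k$ independent
copies of $T$. Both sides being continuous, we obtain
\begin{equation}\label{e:density}
f(x)\ge P[\bS_n=(k,0)]\;\lambda^nf^{*k}(\lambda^nx)\qquad\text{for all }x .
\end{equation}
Choose $0<\alpha<\alpha'$ with $f>0$ on $(\alpha,\alpha')$. Then $f^{*k}>0$ on
$(k\alpha,k\alpha')$. Let $x>0$. Since $2<\lambda<3$, for large $n$ the interval
$(\lambda^nx/\alpha',\lambda^nx/\alpha)$ lies in $[2^n,3^n]$ and has length
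greater than $1$. For an integer $k$ in this interval, \eqref{e:density} gives
$f(x)>0$.
\end{proof}

\section{Conclusion}

Theorems~\ref{t:length}, \ref{t:conv} and \ref{t:path} contain Theorems 5, 9 and
10 of \cite{HM}, for the same walk and the same coupling. After the table of
minors, the limit curve was studied using only the mean matrix, the fact that a
triangle has two or three children, and the positive probability of the
straight path.

The proofs of Theorems~\ref{t:conv} and \ref{t:path} apply unchanged under
$P_2$. As noted in \cite{HOO}, the law of $Y^N$ under $\frac23P_1+\frac13P_2$ is
that of the chronologically erased walk of \cite{STW}. With this
identification, the argument also gives convergence in law of that walk to a
self-avoiding curve of dimension $d$.

\end{document}
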